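# Laplacian cut-off functions from one second variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a complete Riemannian manifold with nonnegative Ricci curvature admits Laplacian cut-off functions with the Euclidean decay rates. We smooth a first order cut-off $f$ by solving $u-a^2\Delta u=f$. One maximum argument on $M\times M$ then bounds $u-f$, $\nabla u$ and $\Delta u$ together. Curvature enters only through the second variation formula for energy, and all constants are explicit.

## 1. Introduction

Let $M$ be a connected smooth Riemannian $m$-manifold without boundary, with distance $d$ and Laplacian $\Delta=\operatorname{tr}\operatorname{Hess}$. Consider the following conditions on a sequence $(\chi_n)\subset C_c^\infty(M)$:

- **(C1)** $0\le\chi_n\le1$;
- **(C2)** on each compact set, $\chi_n=1$ for all large $n$;
- **(C3)** $\|\nabla\chi_n\|_\infty\to0$;
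- **(C4)** $\|\Delta\chi_n\|_\infty\to0$.

A sequence satisfying all four is a *sequence of Laplacian cut-off functions*. The main theorem of Güneysu's paper [G, Theorem 2.2] is the following.

**Theorem 1.**

(a) *$M$ is geodesically complete if and only if it admits a sequence satisfying (C1)–(C3).*

(b) *If $M$ is complete and $\operatorname{Ric}\ge0$, then $M$ admits a sequence of Laplacian cut-off functions. More precisely, for every sequence of positive numbers $r_n\to\infty$ there is a sequence satisfying (C1), (C2) and*
$$\|\nabla\chi_n\|_\infty=O(r_n^{-1}),\qquad \|\Delta\chi_n\|_\infty=O(r_n^{-2}).$$

We prove both parts, and obtain (b) in the following quantitative form.

**Theorem 2.** *Let $M$ be complete with $\operatorname{Ric}\ge0$. For every nonempty compact set $K$ and every $R>0$ there is $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$, equal to $1$ on $K$ and supported in $\{d(\cdot,K)<R\}$, such that*
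$$|\nabla\chi|\le\frac{10}{R},\qquad |\Delta\chi|\le\frac{400\,m}{R^2}.$$

### Known proofs

Part (a) is classical. The difficulty is the two-sided Laplacian bound in (b). I know of three approaches to it.

1. **Barriers and a gradient estimate.** The proof in [G] rescales the cut-off function of Cheeger and Colding [CC, Theorem 6.33], quoted from [WZ]. That function comes from a Poisson equation on an annulus. Its construction uses two radial barriers, Laplacian comparison across the cut locus, and the Cheng–Yau gradient estimate. The exhaustion functions of Schoen–Yau [SY, Chapter I, Theorem 4.2] and Bianchi–Setti [BS] allow negative lower Ricci bounds. They use a Cheng–Yau type estimate and volume comparison.

2. **An obstacle problem.** Gigli and Mosconi [GM] combine Laplacian comparison with the Lewy–Stampacchia inequality. A separate regularity argument gives Lipschitz continuity.

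3. **Heat flow.** The shortest proof I know is that of Mondino and Naber [MN, Lemma 3.1], following [AMS, Lemma 6.7]. They apply the heat semigroup $P_t$ to a Lipschitz cut-off $f$ and invoke the Bakry–Ledoux inequality [BL], which for $\operatorname{Ric}\ge0$ reads
$$|\nabla P_tf|^2+\tfrac{2t}{m}(\Delta P_tf)^2\le P_t|\nabla f|^2 .$$
They integrate in $t$ to bound $P_tf-f$, and compose with a function of one variable. The work lies in the quoted inequality. Its usual proof needs the heat semigroup, Bochner's formula with the dimension term, and a semigroup interpolation that must be justified at infinity when $M$ is noncompact.

### What is new

The contribution is a simpler proof. It keeps the outline "smooth, then compose" of [AMS, MN], but obtains every required estimate from one second derivative test, at a maximum attained by compactness.

It uses no Bochner formula, Laplacian or volume comparison, quoted gradient estimate, or heat flow. The cut locus needs no separate treatment, and no maximum principle at infinity is needed. Apart from Hopf–Rinow, partitions of unity and mollification, we use only the following textbook facts.

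**(V) Second variation** [dC, Chapter 9]. Let $\gamma:[0,1]\to M$ be a geodesic, possibly constant, and let $V$ be a smooth vector field along it. The energy $E(s)=\frac12\int_0^1|\dot\gamma_s|^2dt$ of $\gamma_s(t)=\exp_{\gamma(t)}(sV(t))$ satisfies
$$E''(0)=\int_0^1\Big(|V'|^2-\langle \operatorname{Rm}(V,\dot\gamma)\dot\gamma,V\rangle\Big)\,dt .$$
There are no boundary terms, because the curves $s\mapsto\gamma_s(t)$ are geodesics.

**(D) The linear Dirichlet problem** [GT, Chapters 3, 6, 8; T, Chapter 5]. Let $\Omega\Subset M$ be open with smooth, possibly empty, boundary. For $a>0$ and smooth $f$, the problem $v-a^2\Delta v=f$, $v|_{\partial\Omega}=0$, has a solution in $C^\infty(\overline\Omega)$. The operator $1-a^2\Delta$ obeys the weak maximum principle on $\Omega$. A bounded monotone sequence of solutions of this equation on an open set converges to a smooth solution. None of this requires a curvature assumption.

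The ideas behind the argument have a history. Doubling the variables is standard for viscosity solutions [CIL], and was used with second variation on manifolds in [AC]. Moving two points along a parallel frame is the idea of coupling by parallel transport (see [Ke]), which Kuwada [Ku] used with two different speeds. Proposition 4 below is a resolvent form of the Wasserstein estimate
$$W_2(P_s\delta_x,P_t\delta_y)^2\le d(x,y)^2+2m(\sqrt s-\sqrt t)^2$$
of [BGL, Ku], and could be deduced from it. We do not use that estimate. What appears to be new is the direct elliptic proof of Proposition 4 and the resulting route to Theorem 1.

## 2. The two-point estimate

In this section $M$ is complete and $\operatorname{Ric}\ge0$.

**Lemma 3.** *Let $v$ and $w$ be smooth near $x_0$ and $y_0$ respectively, and let $\lambda>0$. If $v(x)-w(y)-\frac\lambda2d(x,y)^2$ has a local maximum at $(x_0,y_0)$, then for all $a,b\ge0$,*
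$$a^2\Delta v(x_0)-b^2\Delta w(y_0)\le\lambda m(a-b)^2 .$$

*Proof.* Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x_0$ to $y_0$, and let $e_1,\dots,e_m$ be a parallel orthonormal frame along it. Put $c(t)=(1-t)a+tb$. Fix $i$, and take $V=c\,e_i$ in (V).

We have $E(s)\ge\frac12d(\gamma_s(0),\gamma_s(1))^2$, with equality at $s=0$. Hence the smooth function
$$s\longmapsto v(\gamma_s(0))-w(\gamma_s(1))-\lambda E(s)$$
has a local maximum at $0$. Its second derivative there is nonpositive:
$$a^2\operatorname{Hess}_{x_0}v(e_i,e_i)-b^2\operatorname{Hess}_{y_0}w(e_i,e_i)\le\lambda E''(0).$$
Summing over $i$ and using (V) gives
$$a^2\Delta v(x_0)-b^2\Delta w(y_0)\le\lambda m(a-b)^2-\lambda\int_0^1c^2\operatorname{Ric}(\dot\gamma,\dot\gamma)\,dt. \tag{1}$$
The integral is nonnegative. ∎

Now fix $f\in C_c^\infty(M)$ with $f\ge0$ and $|\nabla f|\le L$. Exhaust $M$ by an increasing sequence of smoothly bounded open sets $\Omega_j\Subset M$ containing $\operatorname{supp}f$. If $M$ is compact, take $\Omega_j=M$.

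For $a>0$, let $u_{a,j}$ be the solution of the Dirichlet problem (D) on $\Omega_j$, extended by zero to a continuous function on $M$. The maximum principle gives $0\le u_{a,j}\le u_{a,j+1}\le\max f$. By (D), the limit $u_a=\lim_ju_{a,j}$ is a smooth nonnegative solution of
$$u_a-a^2\Delta u_a=f\quad\text{on }M. \tag{2}$$
For $a=0$ put $u_{0,j}=u_0=f$, so that the same equations hold.

**Proposition 4.** *For all $a,b\ge0$ and $x,y\in M$,*
$$|u_a(x)-u_b(y)|\le L\sqrt{d(x,y)^2+2m(a-b)^2}.$$

*Proof.* We compare the compactly supported function $u_{a,j}$ with the global solution $u_b$. Fix $j$ and $\lambda>0$, and set
$$Z(x,y)=u_{a,j}(x)-u_b(y)-\tfrac\lambda2d(x,y)^2 .$$
We claim that
$$Z\le\frac{L^2}{2\lambda}+\lambda m(a-b)^2\quad\text{on }M\times M. \tag{3}$$

We may assume that $Z$ is positive somewhere. Since $u_b\ge0$, the inequality $Z(x,y)>0$ forces $x\in\Omega_j$ and $d(x,y)^2\le2\max f/\lambda$. Thus $\{Z>0\}$ is relatively compact, and $Z$ attains its maximum at a point $(x_0,y_0)$ with $x_0\in\Omega_j$.

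Write $\ell=d(x_0,y_0)$. The equations for $u_{a,j}$ and $u_b$, followed by Lemma 3, give
$$\begin{aligned}
Z(x_0,y_0)&=f(x_0)-f(y_0)-\tfrac\lambda2\ell^2+a^2\Delta u_{a,j}(x_0)-b^2\Delta u_b(y_0)\\
&\le L\ell-\tfrac\lambda2\ell^2+\lambda m(a-b)^2 .
\end{aligned}$$
Since $L\ell-\frac\lambda2\ell^2\le\frac{L^2}{2\lambda}$, this proves (3).

Letting $j\to\infty$ in (3), we obtain
$$u_a(x)-u_b(y)\le\frac{L^2}{2\lambda}+\frac\lambda2\Big(d(x,y)^2+2m(a-b)^2\Big).$$
Take the infimum over $\lambda>0$, and then exchange $(a,x)$ with $(b,y)$. ∎

Let $a>0$. Taking $b=a$, then taking $b=0$ and $y=x$, and finally using (2), we get in turn
$$|\nabla u_a|\le L,\qquad |u_a-f|\le\sqrt{2m}\,La,\qquad |\Delta u_a|\le\frac{\sqrt{2m}\,L}{a}. \tag{4}$$

## 3. The cut-off functions

The remaining steps are routine.

**A step function.** Fix a smooth $\varphi:\mathbb R\to[0,1]$ with
$$\operatorname{supp}\varphi\subset(\tfrac14,\infty),\qquad \varphi=1\text{ on }[\tfrac34,\infty),\qquad |\varphi'|\le5,\qquad|\varphi''|\le20 .$$
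For example, slightly mollify the $C^1$ piecewise quadratic step with second derivative $\pm20$ that rises from $0$ to $1$ on the interval $|t-\frac12|\le1/\sqrt{20}$.

**First order smoothing.** Let $M$ be complete, with no assumption on curvature. Given a nonempty compact set $K$ and $R>0$, put
$$h=\max\{0,\,1-d(\cdot,K)/R\}.$$
This function is $1/R$-Lipschitz and has compact support. There is a function $f$ with
$$0\le f\in C_c^\infty(M),\qquad |f-h|\le\tfrac18,\qquad|\nabla f|\le\tfrac2R. \tag{5}$$

Indeed, choose finitely many $0\le\rho_i\in C_c^\infty(M)$ with $\sum\rho_i\le1$ everywhere and $\sum\rho_i=1$ near $\operatorname{supp}h$. Take each $\rho_i$ supported in a chart in which the Riemannian and Euclidean norms differ by a factor of at most $6/5$. Mollifying $h$ in that chart gives a smooth $h_i\ge0$ near $\operatorname{supp}\rho_i$, with $|h_i-h|\le\varepsilon$ and $|\nabla h_i|\le(6/5)^2/R$. For $f=\sum\rho_ih_i$ we have
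$$f-h=\sum\rho_i(h_i-h),\qquad\nabla f=\sum\rho_i\nabla h_i+\sum(h_i-h)\nabla\rho_i .$$
So (5) holds when $\varepsilon$ is small.

**Proof of Theorem 2.** Take $f$ as in (5), and let $u=u_a$ with $a=R/(16\sqrt{2m})$. By (4) with $L=2/R$,
$$|u-h|\le\tfrac18+\tfrac18=\tfrac14,\qquad|\nabla u|\le\frac2R,\qquad|\Delta u|\le\frac{64m}{R^2}.$$
Set $\chi=\varphi\circ u$. On $K$ we have $u\ge\frac34$, so $\chi=1$ there. Moreover,
$$\operatorname{supp}\chi\subset\{u>\tfrac14\}\subset\{h>0\}=\{d(\cdot,K)<R\},$$
so the support is compact. Finally, $|\nabla\chi|\le10/R$ and
$$|\Delta\chi|=\big|\varphi'(u)\Delta u+\varphi''(u)|\nabla u|^2\big|\le\frac{320m+80}{R^2}\le\frac{400m}{R^2}.\qquad∎$$

**Proof of Theorem 1.** Fix $o\in M$.

(b) Apply Theorem 2 with $K=\overline B_{r_n/2}(o)$ and $R=r_n/2$. The resulting $\chi_n$ takes values in $[0,1]$, equals $1$ on $B_{r_n/2}(o)$, and is supported in $B_{r_n}(o)$. It satisfies $|\nabla\chi_n|\le20/r_n$ and $|\Delta\chi_n|\le1600m/r_n^2$.

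(a) If $M$ is complete, take $f_n$ as in (5) with $K=\overline B_n(o)$ and $R=n$. Then $\chi_n=\varphi\circ f_n$ lies in $C_c^\infty(M)$ and satisfies (C1)–(C3).

Conversely, suppose that $(\chi_n)$ satisfies (C1)–(C3), and let $r>0$. Choose $n$ with $\chi_n(o)=1$ and $\|\nabla\chi_n\|_\infty<1/r$. Then $\chi_n>0$ on the closed ball $\{d(o,\cdot)\le r\}$. This ball is a closed subset of $\operatorname{supp}\chi_n$, hence compact. By Hopf–Rinow, $M$ is geodesically complete. ∎

## 4. Two remarks

**The order $m/R^2$ is optimal.** Take $M=\mathbb R^m$ and $K=\{0\}$. If $\chi(0)=1$, $\chi$ is supported in $B_R(0)$ and $|\Delta\chi|\le A$, then $\chi+A|x|^2/(2m)$ is subharmonic. The maximum principle on $B_R(0)$ gives $A\ge2m/R^2$.

**The same proof handles $\operatorname{Ric}\ge-\kappa$, for $\kappa\ge0$.** Suppose $\kappa\max(a,b)^2\le\frac38$. The curvature term in (1) then contributes at most $\frac38\lambda\ell^2$. Since $L\ell-\frac\lambda8\ell^2\le\frac{(2L)^2}{2\lambda}$, Proposition 4 and (4) hold for these parameters with $2L$ in place of $L$. Choosing $1/a=32\sqrt{2m}/R+2\sqrt\kappa$ in the proof of Theorem 2 gives
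$$|\nabla\chi|\le\frac{20}{R},\qquad|\Delta\chi|\le\frac{1600\,m}{R^2}+\frac{60\sqrt{m\kappa}}{R}.$$
This recovers the known existence of Laplacian cut-off functions on every complete manifold with Ricci curvature bounded below [SY, BS].
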